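\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Uniform fluid approximation with several invariants]{Uniform fluid approximation of heavy-tailed transport equations with several invariants in the full range of exponents}
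\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q84, 82C40, 76P05, 35R11}
\keywords{kinetic theory; anomalous diffusion; hydrodynamic limit; scattering operator; Fokker--Planck operator}

\begin{document}

\begin{abstract}
We study linear kinetic equations that conserve mass, momentum and energy, with an equilibrium decaying like $|v|^{-d-\alpha}$ and a collision frequency of order $|v|^{-\beta}$. Bouin, Kanzler and Mouhot obtained a weak (fractional) Stokes--Fourier limit for $\alpha>5$, $\beta>-1$, $\alpha\neq6+\beta$ and well-prepared data, assuming a compact gain term and scaling properties of the eigenmodes. We treat all $L^2$ data and the whole range $\alpha+\beta>4$ in which the coercivity hypothesis makes sense. Both assumptions are removed: the weighted collision operator need only be bounded, or of Fokker--Planck type. The conserved moments are approximated strongly, and uniformly for all times, by a compressible fractional Navier--Stokes--Fourier system or, for $\alpha\le4$, by a reduced one. This yields the critical logarithmic scalings and the fractional Stokes equation in the presence of energy conservation, and shows that the Boussinesq limit fails for $4<\alpha\le5$. For a general bounded operator the transport coefficients depend on the frequency, and an example shows that this cannot be avoided.
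\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

Particles that fly freely and relax through collisions towards an equilibrium $\cM(v)$ are described, near that equilibrium, by a \emph{linear transport equation}. Writing their density as $f=\cM h$, it reads
\begin{equation}\label{eq:kin}
\partial_t h+v\cdot\nabla_x h=Lh,\qquad h(0)=h_I,\qquad (x,v)\in\R^d\times\R^d,\quad d\ge2,
\end{equation}
where $L$ acts on $v$ alone. We consider collisions whose invariants form the space $\cN:=\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}$, and ask which fluid equations govern \eqref{eq:kin} at large scales when $\cM$ has a heavy tail. Our notation is close to that of \cite{BKM}.
\begin{itemize}
\item We set $\wv:=\sqrt{1+|v|^2}$ and $\langle f,g\rangle_k:=\int f\bar g\wv^k\cM\dd v$, with norm $\|\cdot\|_k$. The index $k=0$ is dropped.
\item $H:=L^2(\wv^{-\beta}\cM)$, $\cP$ is the orthogonal projection of $H$ onto $\cN$, and $\cP^\perp:=1-\cP$.
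\item $\|f\|_W:=\sum_{j=0}^2\|\wv^j\nabla^jf\|_{-\beta}$, and $\Delta_\Sp$ is the Laplacian in $\omega=v/|v|\in\Sp^{d-1}$.
\item $\chi$ is smooth and radial, $\one_{|v|\le1}\le\chi\le\one_{|v|\le2}$, and $\chi_R:=\chi(\cdot/R)$.
\end{itemize}
The only condition on the exponents $\alpha\in\R\cup\{+\infty\}$ and $\beta\in\R$ is
\begin{equation}\label{eq:range}
\alpha+\beta>4 .
\end{equation}
It is equivalent to $\cN\subset H$, without which $\cP$ is not defined.

\begin{hypothesis}[Equilibria]\label{h:eq}
The function $\cM$ is positive, continuous and radial. Either $|v|^{d+\alpha}\cM(v)$ has a positive limit at infinity, which we normalise to $1$, or $\cM$ decays faster than every power ($\alpha=+\infty$).
\end{hypothesis}

\begin{hypothesis}[Weighted coercivity]\label{h:coer}
Let $L^*$ be the adjoint of $L$ with respect to $\cM\dd v$. The operator $B:=-\wv^\beta L^*$ is closed in $H$, has $C_c^\infty(\R^d)$ as a core, and commutes with complex conjugation and with $O(d)$. Both $B$ and its adjoint in $H$ vanish on $\cN$, and both satisfy on their domains, for some $\lambda>0$,
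\[
\re\langle Bg,g\rangle_{-\beta}\ge\lambda\|\cP^\perp g\|_{-\beta}^2 .
\]
\end{hypothesis}

\begin{hypothesis}[Large velocities]\label{h:tail}
One of the following holds.
\begin{itemize}
\item[(i)] $B$ is bounded on $H$.
\item[(ii)] There are $b_0,b_1\in\R$ and $b_2,b_3>0$ such that, with
\[
B_\infty:=b_0+b_1\,v\cdot\nabla_v-b_2(v\cdot\nabla_v)^2-b_3\Delta_\Sp,
\]
one has $\|(B-B_\infty)f\|_{-\beta}\le o(1)\|f\|_W$ as $\varrho\to\infty$, uniformly in $f\in C_c^\infty(\{|v|>\varrho\})$.
\end{itemize}
\end{hypothesis}

\begin{remark}
The operator $B$ is unitarily equivalent to $-\tilde L^*$ in the notation of \cite{BKM}. There $d=3$ and $B-1$ is compact, a special case of (i). (For $d=3$, commuting with rotations implies commuting with $O(3)$, because $v\mapsto-v$ acts as a scalar on the spherical harmonics of each degree.)

For an example of (ii), let $\cM=\wv^{-d-\alpha}$ and consider the conservative Fokker--Planck operator
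\[
Lh=\cM^{-1}\nabla_v\cdot\big(\wv^{2-\beta}\cM\,\nabla_v\cP^\perp h\big).
\]
Here $B=B_0\cP^\perp$, where $B_0=-\wv^2\Delta_v+(d+\alpha+\beta-2)\,v\cdot\nabla_v$ is essentially self-adjoint on $C_c^\infty$ and preserves $\cN$. Coercivity follows from the Hardy--Poincar\'e inequality $\inf_{c}\|g-c\|_{-\beta}\lesssim\|\nabla g\|_{2-\beta}$, see \cite{BDGV}. Condition (ii) holds with $(b_0,b_1,b_2,b_3)=(0,\alpha+\beta,1,1)$, since then $B-B_\infty=-\Delta_v-B_0\cP$.
\end{remark}

Let $h_I\in L^2_{x,v}(\cM)$, and let a hat denote the Fourier transform in $x$. We call $h$ a \emph{solution} if, for almost every $\xi$, the map $t\mapsto\hat h(t,\xi)\in L^2(\cM)$ is weakly continuous, starts from $\hat h_I(\xi)$, lies in $H$ for almost every $t$, and satisfies
\begin{gather}
\frac{\rm d}{{\rm d}t}\int\hat h\,\phi\,\cM\dd v=-\int\hat h\,\big(\wv^{-\beta}B\phi+i(v\cdot\xi)\phi\big)\cM\dd v\qquad(\phi\in C_c^\infty),\label{eq:weak}\\
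\|\hat h(t,\xi)\|^2+2\lambda\int_0^t\|\cP^\perp\hat h(s,\xi)\|_{-\beta}^2\dd s\le\|\hat h_I(\xi)\|^2 .\label{eq:energy}
\end{gather}
Solutions exist, since Galerkin approximations in $C_c^\infty$ satisfy \eqref{eq:energy} and both relations pass to weak limits. Our results hold for every solution.

Put $M_k:=\int|v|^k\cM\dd v$, $n_0:=M_0^{-1/2}$, $n_1:=(d/M_2)^{1/2}$ and $n_2:=(M_4-M_2^2/M_0)^{-1/2}$. The conserved moments
\[
\rho_h:=n_0\int h\cM\dd v,\qquad m_h:=n_1\int vh\cM\dd v,\qquad\theta_h:=n_2\int\Big(|v|^2-\frac{M_2}{M_0}\Big)h\cM\dd v
\]
are defined on $L^2(\cM)$ for $\alpha>0$, $\alpha>2$ and $\alpha>4$ respectively. Let $U_h$ collect those that are defined. They are orthonormal coordinates of $\Pi h$, where $\Pi$ is the orthogonal projection of $L^2(\cM)$ onto $\cN\cap L^2(\cM)$. For integers $k\le2$ and $\eta>0$, define
\[
\Theta_k(\eta):=\begin{cases}\eta^{\zeta_k}&\text{if }\alpha\ne2k+2+\beta,\\ \eta^2\ln(e+1/\eta)&\text{if }\alpha=2k+2+\beta,\end{cases}
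\qquad
\zeta_k:=\begin{cases}\frac{\alpha+\beta-2k}{1+\beta}&\text{if }\alpha<2k+2+\beta,\\ 2&\text{otherwise.}\end{cases}
\]
Let $\ell:=\ln(e+1/\eta)$ if $\alpha\in\{2,4\}$ and $\ell:=1$ otherwise, and let $c_0:=n_0/n_1$, $c_1:=n_1/(dn_2)$.

We write the \emph{fluid system} in Fourier variables, with $\xi=\eta\sigma$, $|\sigma|=1$, and $\hat m=\hat m_\parallel\sigma+\hat m_\perp$, $\hat m_\perp\cdot\sigma=0$. For $\alpha>4$ it is
\begin{equation}\label{eq:F2}
\left\{\begin{aligned}
&\partial_t\hat\rho+i\eta c_0\hat m_\parallel=0,\\
&\partial_t\hat m_\parallel+i\eta(c_0\hat\rho+c_1\hat\theta)=-\one_{\alpha>6+\beta}\,\kappa_\parallel\eta^2\hat m_\parallel,\qquad\partial_t\hat m_\perp=-\kappa_\perp\Theta_1\hat m_\perp,\\
&\partial_t\hat\theta+i\eta c_1\hat m_\parallel=-\kappa_\theta\Theta_2\hat\theta .
\end{aligned}\right.
\end{equation}
For $2<\alpha\le4$ it is the isothermal system
\begin{equation}\label{eq:F1}
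\partial_t\hat\rho+i\eta c_0\hat m_\parallel=0,\qquad
\partial_t\hat m_\parallel+i\eta c_0\hat\rho=-\kappa_\parallel\ell^2\Theta_1\hat m_\parallel,\qquad
\partial_t\hat m_\perp=-\kappa_\perp\Theta_1\hat m_\perp .
\end{equation}
For $0<\alpha\le2$ it is
\begin{equation}\label{eq:F0}
\partial_t\hat\rho=-\kappa_\rho\ell^2\Theta_0\hat\rho ,
\end{equation}
and for $\alpha\le0$ it is empty, with $\Pi=0$. Given any time scale $\gamma(\ve)\to0$, let $h_\ve$ solve the rescaled equation
\[
\gamma(\ve)\partial_th_\ve+\ve v\cdot\nabla_xh_\ve=Lh_\ve,\qquad h_\ve(0)=h_I .
\]
Let $U$ solve the fluid system with datum $U_{h_I}$. Let $U_\ve$ solve it with the same datum after replacing $\partial_t$ by $\gamma(\ve)\partial_t$ and $\eta$ by $\ve|\xi|$.

\begin{theorem}[Macroscopic limit]\label{t:main}
Assume \eqref{eq:range} and Hypotheses \ref{h:eq}--\ref{h:tail}. There are coefficients $\kappa_\bullet=\kappa_\bullet(\eta)$, continuous and bounded between two positive constants, and a bounded function $E$ with $E(\eta)\to0$ as $\eta\to0$, such that every solution satisfies
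\begin{equation}\label{eq:main}
\sup_{t\ge0}|\hat U_h(t,\xi)-\hat U(t,\xi)|\le E(|\xi|)\,\|\hat h_I(\xi)\|\qquad\text{for almost every }\xi .
\end{equation}
For every $h_I\in L^2_{x,v}(\cM)$, every $\gamma(\ve)\to0$ and every $T>0$, one has the strong convergences
\begin{equation}\label{eq:conv}
U_{h_\ve}-U_\ve\to0\ \text{ in }L^\infty(\R_+;L^2_x),\qquad h_\ve-\Pi h_\ve\to0\ \text{ in }L^2([0,T];L^2_xH).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] The coefficients can be taken constant if $B-b$ is compact for some $b>0$, if Hypothesis \ref{h:tail}(ii) holds, or if $\alpha>6+\beta$.
\item[(b)] Under Hypothesis \ref{h:tail}(i), with frequency-dependent coefficients, the error is algebraic in the fractional regimes. For some $c>0$, one can take $E(\eta)\le C\eta^c$ for the components $\hat\rho,\hat m_\parallel,\hat\theta$ if $\alpha<6+\beta$ and $\alpha\notin\{2,4\}$, and for $\hat m_\perp$ if $\alpha<4+\beta$.
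\end{itemize}
\end{theorem}

When $B-b$ is compact, the anomalous coefficients do not depend on the compact part. With $I(\zeta):=\pi/(2\sin\frac{\pi\zeta}2)$ for $\zeta<2$ and $I(2):=1$, we find
\begin{equation}\label{eq:kappa}
\kappa_\theta=\frac{n_2^2\,b^{1-\zeta_2}I(\zeta_2)}{1+\beta}\int_{\Sp^{d-1}}|\omega_1|^{\zeta_2}\dd\omega,\qquad
\kappa_\perp=\frac{n_1^2\,b^{1-\zeta_1}I(\zeta_1)}{1+\beta}\int_{\Sp^{d-1}}|\omega_1|^{\zeta_1}\omega_2^2\dd\omega,
\end{equation}
for $4<\alpha\le6+\beta$ and $2<\alpha\le4+\beta$ respectively. Since \eqref{eq:main} is uniform in time, the limit on any time scale can be read off the fluid system. We record the main ones.

\begin{corollary}[Limit equations]\label{c:limits}
In the cases of Theorem \ref{t:main}(a), the moments of $h_\ve$ have the following limits. Unless stated otherwise, the convergence is strong in $L^\infty([0,T];L^2_x)$.
\begin{enumerate}
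\item If $\alpha>5$ and $\gamma=\Theta_2(\ve)$, the limit solves
\[
c_0\rho+c_1\theta=0,\quad\nabla\cdot m=0,\quad\partial_t\theta=-\frac{c_0^2\,\kappa_\theta}{c_0^2+c_1^2}(-\Delta)^{\zeta_2/2}\theta,\quad\partial_tm=\one_{\alpha>6+\beta}\,\kappa_\perp\Delta m .
\]
Its datum is the orthogonal projection of $U_{h_I}$ onto the two constraints. The convergence is strong if $U_{h_I}$ satisfies them, and weak in $L^2_{t,x}$ otherwise.
\item If $\alpha=5$ and $\gamma=\ve$, the limit solves the compressible system \eqref{eq:F2}, with heat conduction $\kappa_\theta(-\Delta)^{1/2}$ and no viscosity.
\item If $4<\alpha<5$ and $\gamma=\Theta_2(\ve)$, then $\partial_t\rho=0$, $\partial_tm=0$ and $\partial_t\theta=-\kappa_\theta(-\Delta)^{\zeta_2/2}\theta$.
\item If $3<\alpha<5$ and $\gamma=\ve$, then $(\rho,m)$ solves $\partial_t\rho+c_0\nabla\cdot m=0$, $\partial_tm+c_0\nabla\rho=0$.
\item If $\alpha>2$ and $\gamma=\Theta_1(\ve)$, the divergence-free part of the momentum converges to a solution of the Stokes equation $\partial_tm=-\kappa_\perp(-\Delta)^{\zeta_1/2}m$, $\nabla\cdot m=0$.
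\end{enumerate}
\end{corollary}

In case (1) the limit of $h_\ve$ is $n_1v\cdot m+n_2(|v|^2-M_4/M_2)\theta$. This is the Stokes--Fourier limit of \cite[Theorem 1.1]{BKM}, whose profile corresponds to $M_4/M_2=5$. It now includes the critical line $\alpha=6+\beta$. In cases (2) and (3) the constraints of (1) are not propagated when $\theta_{h_I}\neq0$, so the threshold $\alpha>5$ is sharp for that limit. Finally, some assumption is needed in part (a) of the theorem.

\begin{proposition}[Non-convergence]\label{p:counter}
Let $5<\alpha<6+\beta$ and $B=\cP^\perp\bar\nu\,\cP^\perp$, where $\bar\nu(v)=2+\sin\ln\ln(e+|v|^2)$. Take $\gamma=\ve^{\zeta_2}$ and $h_I=(|v|^2-M_4/M_2)\theta_I(x)$ with $0\ne\theta_I\in L^2$. Then $h_\ve$ has no weak limit as $\ve\to0$.
\end{proposition}

This operator satisfies Hypotheses \ref{h:coer} and \ref{h:tail}(i). Being bounded, it also satisfies the amplitude estimates of \cite[Hypothesis 3]{BKM}. Coercivity and amplitude estimates alone therefore do not produce a limit.

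For Gaussian equilibria, the spectral approach to fluid limits goes back to Ellis and Pinsky \cite{EP}; see Gervais and Lods \cite{GL} for a general version with a spectral gap. The compressible Navier--Stokes system appears as a large-time approximation of the Boltzmann equation in \cite{KMN}. For heavy tails and one invariant, fractional diffusion was derived by Mellet, Mischler and Mouhot \cite{MMM}, who also treated the logarithmic scaling, and by Jara, Komorowski and Olla \cite{JKO}. Mellet \cite{Mel} gave a proof by corrected test functions. Fokker--Planck operators were studied, among others, in \cite{FT,DP}, and Bouin and Mouhot \cite{BM} gave a unified quantitative theory. Ca\~nizo, Mischler and Tassi \cite{CMT} recently obtained limits that are uniform in time, with rates, for models with one invariant whose solutions have an explicit representation.

With several invariants, Hittmeir and Merino-Aceituno \cite{HM} treated a BGK operator. They obtained the fractional heat equation for $\alpha>5$, and the fractional Stokes equation when energy is not conserved. The closest work is that of Bouin, Kanzler and Mouhot \cite{BKM}, whose framework we follow and who identified the two spectral scales $\Theta_1$ and $\Theta_2$ off the critical lines. Their theorem gives weak convergence on bounded time intervals at the scale $\Theta_2$, for well-prepared data, $\alpha>5$, $\beta>-1$ and $\alpha\ne6+\beta$. Its proof uses the compactness of $B-1$, and assumes bounds and convergence for the rescaled eigenmodes (Hypotheses 4 and 5 there). We make no assumption on eigenmodes. We do not treat unbounded operators outside Hypothesis \ref{h:tail}(ii), and the exponent $c$ in (b) is not claimed to be optimal.

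Section \ref{s:strategy} reduces the theorem to two propositions. The first, on correctors at large velocities, is proved in Section \ref{s:corr}. The second, on approximate fluid modes, is proved in Section \ref{s:modes}. Section \ref{s:conv} contains the passage to the limit.

\section{Strategy of the proof of Theorem \ref{t:main}}\label{s:strategy}

By rotation we take $\xi=(\eta,0,\dots,0)$, with $\eta$ small, and set
\[
V:=\eta\wv^\beta v_1,\qquad B_\eta:=B+iV .
\]
The fluid system splits into blocks, which we treat one at a time.
\begin{itemize}
\item In the \emph{longitudinal block} ($\alpha>0$), let $(w_0,w_1,w_2):=(1,v_1,|v|^2)$. Let $K$ be the largest $k\le2$ with $2k<\alpha$, and put $J:=\{0,\dots,K\}$, $J':=\{K,\dots,2\}$.
\item In a \emph{transversal block} ($\alpha>2$), say in the direction $v_2$, let $w_1:=v_2$, $K:=1$ and $J=J':=\{1\}$. In this block $\ell$ is replaced by $1$.
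\end{itemize}
Let $(e_k)_{k\in J}$ be the orthonormalisation of $(w_k)_{k\in J}$ in $L^2(\cM)$. Thus $e_k=n_kw_k$, up to an additive constant when $k=2$. Define
\[
\Theta:=\ell^2\Theta_K,\qquad\Gamma:=\min(\Theta,\eta^2/\Theta),\qquad D_K:=\Theta,\qquad D_k:=\Gamma\quad(k<K),
\]
and $D:=\operatorname{diag}(D_k)$. The top moment is damped at the rate $\Theta$, and the others inherit the rate $\Gamma$ through transport.

The block reads $y'=-\Lambda y$. Here $\Lambda$ is the sum of $i\eta A$, where the only non-zero entries of $A$ are $A_{k,k+1}=A_{k+1,k}=c_k=\int v_1e_ke_{k+1}\cM$, and of a non-negative diagonal matrix. We write its last entry as $\Lambda_{KK}=\kappa\Theta$. We shall use repeatedly
\begin{equation}\label{eq:D}
\Gamma\le D_k,\qquad\sqrt{\Gamma D_k}\le\sqrt{\Gamma\Theta}=\min(\Theta,\eta),\qquad|\Lambda_{kl}|\lesssim\eta\sqrt{\min(D_k,D_l)/\Gamma}.
\end{equation}

As in \cite{Mel,BM,BKM}, we test the equation against perturbations of the invariants. These need only solve the eigenvalue problem approximately, provided the residual is exactly orthogonal to $\cN$. The dissipation in \eqref{eq:energy} then controls the residual over all of $\R_+$. Accordingly, we call $(\phi_k)_{k\in J}\subset C_c^\infty$ \emph{fluid quasi-modes of accuracy $\delta$} if, for some matrix $Z$, the residuals
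\[
r_k:=B_\eta\phi_k-\wv^\beta\sum_{l\in J}Z_{kl}\phi_l
\]
satisfy
\begin{equation}\label{eq:quasi}
\cP r_k=0,\qquad\|r_k\|_{-\beta}\le\delta\sqrt{D_k},\qquad|Z_{kl}-\Lambda_{kl}|\le\delta\sqrt{D_kD_l},\qquad\|\phi_k-e_k\|\le\delta .
\end{equation}
All functions attached to a block are chosen with the same parities in $v_2,\dots,v_d$ as $w_K$; approximations are symmetrised by averaging. The residuals are then orthogonal to the invariants of the other blocks.

A block is \emph{classical}, \emph{critical} or \emph{fractional} according as $\alpha$ is larger than, equal to or smaller than $2K+2+\beta$. In the last two cases $4<\alpha+\beta\le6+2\beta$, so $\beta>-1$, and we set
\[
a:=\frac{\alpha+\beta}2,\qquad R:=\eta^{-\frac1{1+\beta}},\qquad s_k:=\sqrt{\Theta_k(\eta)},\qquad\|f\|_*:=\|(1+\eta\wv^{1+\beta})f\|_{-\beta}.
\]
Transport and collisions balance at the speed $R$. If $J'\ne\{K\}$, then $\alpha\le2K+2\le4$ and $\beta>0$. Such a block is fractional, and $s_j=R^{j-a}$ for all $j\in J'$.

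\begin{proposition}[Construction of the correctors]\label{p:corr}
In a critical or fractional block there is a matrix $S(\eta)=(S_{kj})_{k,j\in J'}$, continuous and bounded for small $\eta$, with
\begin{equation}\label{eq:S}
i^{k-j}S_{kj}\in\R,\qquad\re\sum_{k,j}x_kS_{kj}\bar x_j\gtrsim|x|^2\quad(x\in\mathbb C^{J'}),
\end{equation}
and with the following property. For each $\delta\in(0,1)$ there are $N\ge1$ and $\eta_0>0$ such that, for $\eta<\eta_0$, some $\psi_k\in C_c^\infty$ satisfy, for $k,j\in J'$,
\begin{equation}\label{eq:corr}
\|\cP^\perp B_\eta(\chi_Rw_k+\psi_k)\|_{-\beta}\le\delta s_k,\qquad\|\psi_k\|_*\le Ns_k,\qquad\Big|\frac{\langle iV\psi_k,w_j\rangle_{-\beta}}{s_ks_j}-S_{kj}\Big|\le\delta .
\end{equation}
Under Hypothesis \ref{h:tail}(i), $N\le C\delta^{-C}$ and $\eta_0$ is independent of $\delta$. If $B-b$ is compact, or under Hypothesis \ref{h:tail}(ii), $S(\eta)$ converges as $\eta\to0$.
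\end{proposition}

\begin{proposition}[Construction of the fluid quasi-modes]\label{p:modes}
There are coefficients as in Theorem \ref{t:main} for which every block has fluid quasi-modes whose accuracy tends to $0$ with $\eta$. The coefficients can be taken constant in the cases listed in (a). Under Hypothesis \ref{h:tail}(i), in a fractional block with $\ell=1$, the accuracy is $O(\eta^c)$ with a frequency-dependent coefficient.
\end{proposition}

We note one consequence of Hypothesis \ref{h:tail}. Since $B$ is closed and $\chi_\varrho f\to f$ in $\|\cdot\|_W$, the inequality in (ii) extends to all smooth $f$ with $\|f\|_W<\infty$ that vanish on a large ball. In both cases (i) and (ii), such $f$ therefore satisfy $\|Bf\|_{-\beta}\lesssim\|f\|_W$. As $Bw_k=0$, we recover the amplitude estimate
\begin{equation}\label{eq:amp}
\|B(\chi_\varrho w_k)\|_{-\beta}=\|B((1-\chi_\varrho)w_k)\|_{-\beta}\lesssim\|\wv^k\one_{|v|\ge\varrho}\|_{-\beta}\qquad(\varrho\text{ large}).
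\end{equation}

\section{Construction of the correctors (Proof of Proposition \ref{p:corr})}\label{s:corr}

Integration in polar coordinates gives, for $k\le2$,
\begin{equation}\label{eq:int}
\eta\|\wv^{k+1+\beta}\one_{|v|\le2R}\|_{-\beta}\asymp s_k,\qquad\|\wv^k\one_{|v|\ge R}\|_{-\beta}\asymp R^{k-a}\lesssim s_k .
\end{equation}
The antilinear isometry $\cJ f(v):=\overline{f(-v_1,v_2,\dots,v_d)}$ commutes with $B$, $\cP$ and $iV$. It multiplies $w_k$ by $(-1)^k$ in the longitudinal block and fixes $w_1$ in a transversal one.

\subsection{Bounded operators}\label{ss:bdd}
The operator $B_1:=B+\cP$ is bounded and coercive on $H$. Hence $\mathcal K:=1-B_1/\mu$ has norm $q<1$ for a large constant $\mu$. Set
\[
\mathfrak m:=(1+iV/\mu)^{-1},\qquad F_k:=B_1((1-\chi_R)w_k)-iV\chi_Rw_k,\qquad g_k:=\frac1\mu\sum_{n\ge0}(\mathcal K\mathfrak m)^nF_k .
\]
By \eqref{eq:int}, $\|g_k\|_{-\beta}\lesssim\|F_k\|_{-\beta}\lesssim s_k$. The function $\psi_k^\circ:=\mathfrak mg_k$ solves $(B_1+iV)\psi_k^\circ=F_k$, that is,
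\begin{equation}\label{eq:cell}
(B_1+iV)(\chi_Rw_k+\psi_k^\circ)=w_k .
\end{equation}
In particular $\cP^\perp B_\eta(\chi_Rw_k+\psi_k^\circ)=0$. Also $(1+|V|)|\psi_k^\circ|\asymp|g_k|$ pointwise.

\emph{The matrix $S$.} Define $S_{kj}:=(s_ks_j)^{-1}\langle iV\psi_k^\circ,w_j\rangle_{-\beta}$, which is continuous in $\eta>0$. Splitting $w_j=\chi_Rw_j+(1-\chi_R)w_j$ and using \eqref{eq:int}, we get
\begin{equation}\label{eq:pair}
|\langle iVf,w_j\rangle_{-\beta}|\lesssim s_j\|(1+|V|)f\|_{-\beta}.
\end{equation}
So $S$ is bounded. Applying $\cJ$ gives $\overline{S_{kj}}=(-1)^{k+j}S_{kj}$.

For the lower bound, put $w:=\sum x_kw_k/s_k$, $\psi:=\sum x_k\psi_k^\circ/s_k$ and $G:=\psi-(1-\chi_R)w$. Since $B_1w=w$, equation \eqref{eq:cell} says that $B_1G+iV(w+G)=0$. Pointwise, we have
\begin{equation}\label{eq:point}
\re\big(iV(w+G)\bar G\big)=-\re\big(iV\psi\bar w\big).
\end{equation}
Therefore $\re\sum x_kS_{kj}\bar x_j=\re\langle B_1G,G\rangle_{-\beta}\gtrsim\|G\|_{-\beta}^2$. Since $|V|\lesssim1$ for $|v|\le R$, the equation for $G$ also gives
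\[
\|G\|_{-\beta}\gtrsim\|Vw\one_{|v|\le R}\|_{-\beta}\gtrsim|x| .
\]
If $J'=\{K\}$, the last inequality is the computation behind \eqref{eq:int}. Otherwise it follows by setting $v=Ru$ and using the linear independence of the $u_1w_k(u)$ on $\frac12\le|u|\le1$. This proves \eqref{eq:S}.

\emph{Angular regularity.} The bound on $V\psi_k^\circ$ controls $\|\psi_k^\circ\|_*$ except near the equator $\omega_1=0$. We show that rotation invariance prevents concentration there. This is what replaces compactness.

Let $H^p$ have the norm $\|(1-\Delta_\Sp)^{p/2}f\|_{-\beta}$. For $0\le p<\frac12$, the fractional Hardy inequality states that $\||y|^{-p}f\|_{L^2(\R)}\lesssim\||\partial_y|^pf\|_{L^2(\R)}$, see \cite{He}. In local charts of the sphere it gives
\begin{equation}\label{eq:hardy}
\||\omega_1|^{-p}f\|_{-\beta}\lesssim\|f\|_{H^p}.
\end{equation}
On each sphere $|v|=\text{const}$, the multiplier has the form $\mathfrak m=(1+i\varrho\,\omega_1)^{-1}$ with $\varrho>0$. Uniformly in $\varrho$, we have $|\mathfrak m|\le1$ and $|\mathfrak m(\omega)-\mathfrak m(\omega')|\le\min(2,|\omega-\omega'|/|\omega_1|)$, so
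\[
\int_{\Sp^{d-1}}\frac{|\mathfrak m(\omega)-\mathfrak m(\omega')|^2}{|\omega-\omega'|^{d-1+1/2}}\dd\omega'\lesssim|\omega_1|^{-1/2}.
\]
By the Gagliardo form of the $H^{1/4}$ norm and \eqref{eq:hardy}, multiplication by $\mathfrak m$ has norm at most $C_1$ on $H^{1/4}$, with $C_1$ independent of $\eta$. By interpolation its norm on $H^p$ is at most $C_1^{4p}$ for $0\le p\le\frac14$. The operator $\mathcal K$ preserves the degree of spherical harmonics, so its norm on $H^p$ is at most $q$.

Fix $p\in(0,\frac14]$ with $qC_1^{4p}<1$. The function $F_k$ contains only harmonics of degree at most $2$, so $\|F_k\|_{H^p}\lesssim s_k$. Summing the series in $H^p$ gives $\|g_k\|_{H^p}\lesssim s_k$, and \eqref{eq:hardy} yields, for $N\ge1$,
\[
\|(1+|V|)\psi_k^\circ\one_{|\omega_1|\le1/N}\|_{-\beta}\lesssim N^{-p}s_k .
\]
On the complementary set $1+\eta\wv^{1+\beta}\lesssim N(1+|V|)$, so $\|\psi_k^\circ\one_{|\omega_1|>1/N}\|_*\lesssim Ns_k$.

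Choose $\psi_k\in C_c^\infty$ within $N^{-p}s_k$ of $\psi_k^\circ\one_{|\omega_1|>1/N}$ in $\|\cdot\|_*$. By the boundedness of $B$ and \eqref{eq:pair}, the estimates \eqref{eq:corr} hold with $CN^{-p}$ in place of $\delta$ and $CN$ in place of $N$.

\subsection{Compact perturbations of a collision frequency}\label{ss:compact}
Suppose in addition that $B-\bar\nu$ is compact, where $\bar\nu$ is a radial function bounded between two positive constants. With $w$ and $G$ as above and $x$ fixed, let $G^0:=-iVw/(\bar\nu+iV)$. It is bounded in $H$ by \eqref{eq:int}. It tends to $0$ locally uniformly, because $\eta/s_k\to0$. Hence $G^0\rightharpoonup0$, and by compactness
\[
(B_1+iV)(G-G^0)=-(B_1-\bar\nu)G^0\longrightarrow0\quad\text{in }H .
\]
Coercivity gives $\|(1+|V|)(G-G^0)\|_{-\beta}\to0$. By \eqref{eq:pair},
\[
S_{kj}=\frac1{s_ks_j}\int iV\Big(\frac{\bar\nu}{\bar\nu+iV}-\chi_R\Big)w_kw_j\wv^{-\beta}\cM\dd v+o(1).
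\]
In a fractional block, set $v=Ru$. The region $|v|\le1$ is negligible, and elsewhere the integrand is dominated by the integrable function $C\min(1,|u|^{1+\beta})^2|u|^{k+j-d-2a}$. So $S$ converges along every sequence $\eta\to0$ for which $\bar\nu(Ru)\to b$ for all $u\ne0$. Along such a sequence, with $\zeta=\zeta_K$ and $by=|u|^{1+\beta}|\omega_1|$,
\begin{equation}\label{eq:Slim}
S_{KK}\longrightarrow\frac{b^{1-\zeta}}{1+\beta}\int_0^\infty\frac{y^{1-\zeta}}{1+y^2}\dd y\int_{\Sp^{d-1}}|\omega_1|^\zeta w_K(\omega)^2\dd\omega .
\end{equation}
The integral in $y$ equals $I(\zeta)$. In a critical block with $\bar\nu=b$,
\[
\int\frac{bV^2}{b^2+V^2}w_K^2\wv^{-\beta}\cM\dd v=\frac1b\|Vw_K\one_{|v|\le R}\|_{-\beta}^2+O(\eta^2).
\]
Since $\ln R=|\ln\eta|/(1+\beta)$, this gives \eqref{eq:Slim} with the integral in $y$ replaced by $I(2)=1$.

\subsection{Operators of Fokker--Planck type}
Assume Hypothesis \ref{h:tail}(ii). Let $H_\infty:=L^2(|u|^{-d-2a}\dd u)$, with product $(\cdot,\cdot)$, and let $\mathcal D:=C_c^\infty(\R^d\setminus\{0\})$. Put $V_\infty:=|u|^\beta u_1$ and $f^R(v):=R^af(v/R)$. For $f\in H_\infty$, we have $\|f^R\|_{-\beta}\to\|f\|_{H_\infty}$ and $f^R\rightharpoonup0$ in $H$. Applying Hypothesis \ref{h:coer} to $f^R$ therefore gives
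\[
\re(B_\infty f,f)\ge\lambda\|f\|_{H_\infty}^2\qquad(f\in\mathcal D).
\]
The substitution $f=|u|^ag(y,\omega)$, $y=\ln|u|$, identifies $H_\infty$ with $L^2(\R\times\Sp^{d-1})$. It turns $B_\infty$ into $b+b'\partial_y-b_2\partial_y^2-b_3\Delta_\Sp$, with $b,b'$ real. Testing with $g=\chi(y/n)$, $n\to\infty$, shows that $b\ge\lambda$.

The space $(B_\infty+iV_\infty)\mathcal D$ is dense. Indeed, if $g$ is orthogonal to it, then $g$ solves the adjoint equation and is smooth by ellipticity. Multiplying by $\chi(y/n)^2\bar g$ and taking real parts gives $b\|\chi(y/n)g\|_{L^2}^2\lesssim n^{-1}\|g\|_{L^2}^2$, so $g=0$.

\emph{Fractional blocks.} For $k\in J'$ we have $k<a<k+1+\beta$. Hence $B_\infty((1-\chi)w_k)$ and $V_\infty\chi w_k$ belong to $H_\infty$. Choose $\Psi_k^n\in\mathcal D$, with the same sign under $\cJ$ as $w_k$, such that
\[
F_k^n:=(B_\infty+iV_\infty)\Psi_k^n\longrightarrow B_\infty((1-\chi)w_k)-iV_\infty\chi w_k .
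\]
By coercivity $\Psi_k^n$ converges in $H_\infty$. With $B_\infty^*$ the formal adjoint,
\[
(iV_\infty\Psi_k^n,w_j)=(i\Psi_k^n,V_\infty\chi w_j)+(F_k^n,(1-\chi)w_j)-(\Psi_k^n,B_\infty^*((1-\chi)w_j)).
\]
The right-hand side converges, and we call its limit $S_{kj}$. The symmetry in \eqref{eq:S} follows from $\cJ$.

Put $G_k^n:=\Psi_k^n-(1-\chi)w_k$, so that
\[
\mathcal E_k^n:=B_\infty G_k^n+iV_\infty(w_k+G_k^n)\longrightarrow0\quad\text{in }H_\infty .
\]
The coercivity of $B_\infty$ extends to the span of the $G_k^n$ by truncation. Using \eqref{eq:point}, we obtain $\re\sum x_kS_{kj}\bar x_j\ge\lambda\|G\|_{H_\infty}^2$, where $G:=\lim_n\sum x_kG_k^n$. If $G=0$, passing to the limit in distributions gives $V_\infty\sum x_kw_k=0$, so $x=0$. This proves \eqref{eq:S}.

Fix $n$ large and take $\psi_k:=s_k(\Psi_k^n)^R$. It is supported where $|v|\asymp R$, so $\|\psi_k\|_*\le Ns_k$ with $N$ depending on $n$. We have $\chi_Rw_k+\psi_k=w_k+s_k(G_k^n)^R$ and $Bw_k=0$. Hypothesis \ref{h:tail}(ii) then gives
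\[
s_k^{-1}B_\eta(\chi_Rw_k+\psi_k)=(\mathcal E_k^n)^R+o(1)\quad\text{in }H,\text{ as }\eta\to0 .
\]
Here $\wv^\beta$ may be replaced by $|v|^\beta$ in $V$, because bounded velocities contribute $O(\eta/s_k)$. Finally $(s_ks_j)^{-1}\langle iV\psi_k,w_j\rangle_{-\beta}\to(iV_\infty\Psi_k^n,w_j)$, and \eqref{eq:corr} follows.

\emph{Critical blocks.} Now $J'=\{K\}$ and $a=K+1+\beta$. We have $F:=|v|^\beta v_1w_K=|v|^aY(\omega)$, where $Y$ is the spherical harmonic $\omega_1$ or $\omega_1\omega_2$. Thus $B_\infty F=b_YF$ for a constant $b_Y\ge b$. With $\varrho:=\ln R$, take
\[
\psi_K:=-i\eta\,b_Y^{-1}(\chi_R-\chi_\varrho)F .
\]
Then $\|\psi_K\|_W+\|\psi_K\|_*\lesssim\eta\sqrt{\ln R}\lesssim s_K$, and so $(B-B_\infty)\psi_K=o(s_K)$ in $H$. The terms $B(\chi_Rw_K)$, $V\psi_K$ and $(B_\infty-b_Y)\psi_K$ are $O(\eta)$; the last one is supported in two dyadic annuli. The remaining term $b_Y\psi_K+iV\chi_Rw_K$ is $O(\eta\sqrt{\ln\varrho})$. Hence $B_\eta(\chi_Rw_K+\psi_K)=o(s_K)$. Moreover
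\[
s_K^{-2}\langle iV\psi_K,w_K\rangle_{-\beta}\longrightarrow\frac{\|Y\|_{L^2(\Sp^{d-1})}^2}{(1+\beta)b_Y}=:S_{KK}>0 .
\]
This completes the proof of Proposition \ref{p:corr}.\qed

\section{Construction of the fluid quasi-modes (Proof of Proposition \ref{p:modes})}\label{s:modes}

In each case we start from trial functions $\phi^0=(\phi_k^0)_{k\in J}$ and set
\begin{equation}\label{eq:gal}
\sG_{kl}:=\int\phi_k^0e_l\cM\dd v,\qquad\sT_{kl}:=i\eta\int v_1\phi_k^0e_l\cM\dd v,\qquad\phi:=\sG^{-1}\phi^0,\qquad Z:=\sG^{-1}\sT .
\end{equation}
The range of $B$ is orthogonal to $\cN$, so this choice gives $\langle r_k,e_l\rangle_{-\beta}=0$ for $k,l\in J$. When $J'=\{K\}$, this means that $\cP r_k=0$.

\subsection{Classical blocks}
Here $J'=\{K\}$ and $D_k=\eta^2$. Let $q_k:=v_1e_k-\sum_lA_{kl}e_l$. In a transversal block $q_1=n_1v_1v_2$, and in the longitudinal one
\[
q_0=0,\qquad q_1=n_1\big(v_1^2-|v|^2/d\big),\qquad q_2=n_2v_1\big(|v|^2-M_4/M_2\big).
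\]
Since $\alpha>2K+2+\beta$, the functions $\wv^\beta q_k$ belong to $H$, and they are orthogonal to $\cN$. By Hypothesis \ref{h:coer}, $B$ has closed range and its adjoint has kernel $\cN$. So $Bg_k=\wv^\beta q_k$ has a unique solution $g_k\perp\cN$, which is real.

The matrix $(\int g_kq_l\cM)_{k,l}$ is diagonal by parity in $v_1$. Its diagonal entries with $k\ge1$ are positive by coercivity. They define the constants $\kappa_\perp$, or $\kappa_\parallel$ and $\kappa_\theta$.

Choose $\tilde g_k\in C_c^\infty$ within $\delta$ of $g_k$ in the graph norm of $B$, and take $\phi_k^0:=\chi_\varrho e_k-i\eta\tilde g_k$. By \eqref{eq:amp} and dominated convergence, we can choose $\varrho=\varrho(\eta)$ so large that all errors due to $\chi_\varrho$ below are $O(\eta^3)$. Then $\sG=I+O_\delta(\eta)$ and
\[
\sT_{kl}=i\eta(\sG A)_{kl}+i\eta\int\phi_k^0q_l\cM\dd v=i\eta(\sG A)_{kl}+\eta^2\int\tilde g_kq_l\cM\dd v+O(\eta^3).
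\]
Consequently $Z=\Lambda+O(\delta\eta^2)+O_\delta(\eta^3)$. In $H$,
\[
r_k=-i\eta\big(B\tilde g_k-\wv^\beta q_k\big)+O_\delta(\eta^2)=O(\delta\eta)+O_\delta(\eta^2).
\]
The accuracy is thus $O(\delta)+O_\delta(\eta)$, and $\delta$ is arbitrary.

\subsection{The coefficient in critical and fractional blocks}
From now on the block is not classical, and implicit constants are independent of $\eta$, $\delta$ and $N$. For $k,j\in J'$, let $Q_{kj}:=(s_ks_j)^{-1}\langle V\chi_Rw_k,w_j\rangle_{-\beta}$. This matrix is real and symmetric. By parity, its only non-zero entries are
\[
Q_{k,k+1}=Q_{k+1,k}=\frac1dR^{\alpha-2k-2}\int\chi_R|v|^{2k+2}\cM\dd v .
\]
They converge as $\eta\to0$, unless $k=K$ and $\alpha=2K+2$. In that case $Q_{K,K+1}/\ell$ has a positive limit.

Consider a matrix $X$ indexed by $J'$ whose submatrix $X':=(X_{kj})_{k,j>K}$ is invertible. Let $x$ be the row vector with $x_K=1$ and $(xX)_j=0$ for $j>K$. The Schur complement of $X$ is
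\[
\Sigma(X):=(xX)_K=\sum_{k,j}x_kX_{kj}\bar x_j .
\]
For $X=S+iQ$, both $X'$ and its inverse are bounded, by \eqref{eq:S}. It follows that $|x|\asymp\ell$. The number $\Sigma(X)$ is real, because $(i^{k-j}X_{kj})$ is a real matrix with the same Schur complement. Hence $\Sigma(X)=\re\sum x_kS_{kj}\bar x_j\asymp\ell^2$. We define
\begin{equation}\label{eq:defk}
\kappa(\eta):=n_K^2\,\ell^{-2}\,\Sigma(S+iQ)\asymp1
\end{equation}
for small $\eta$, and extend it continuously by a constant.

The row and column of index $K$ in $X$ are $O(\ell)$, and their quotients by $\ell$ converge when $S$ does. So $\kappa(\eta)$ converges when $S$ does, and changing $S$ by a small amount $O(\delta)$ changes \eqref{eq:defk} by $O(\delta)$. If $J'=\{K\}$, then $\kappa=n_K^2S_{KK}$, and \eqref{eq:Slim} gives \eqref{eq:kappa}.

\subsection{Estimates on the trial functions}
All errors will be measured by
\[
\tau:=\frac{s_{K-1}+\ell\sqrt\Theta\,(\eta+R^{-1})}{\sqrt\Gamma}+\sqrt{\ell\,\Theta(1+R^\beta)}+\one_{J'\ne\{K\}}\frac{\ell\eta}{R\min(\Theta,\eta)} .
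\]

\begin{lemma}\label{l:tau}
We have $\tau\to0$ as $\eta\to0$. In a fractional block with $\ell=1$, $\tau\lesssim\eta^c$ for some $c>0$.
\end{lemma}

\begin{proof}
Recall that $\eta R^\beta=R^{-1}$. In a critical block, $s_{K-1}=\eta$ and $\Gamma=\Theta\sim\eta^2|\ln\eta|$, and the claim follows. In a fractional block, $\Theta=\ell^2\eta^{\zeta_K}$ with $0<\zeta_K<2$, and
\[
s_{K-1}\lesssim\eta\ln R+\frac{s_K}R,\qquad\Theta R^\beta=\ell^2R^{2K-\alpha},\qquad\frac1R\sqrt{\frac\Theta\Gamma}=\max\big(R^{-1},\Theta R^\beta\big).
\]
Since $2K<\alpha$, the first two terms of $\tau$ are $O(\eta^c)$. The third, when present, equals $\max(\ell/R,\ell^{-1}R^{\alpha-2K-2})$. In that case $\alpha\le2K+2$, and $\ell\to\infty$ if equality holds.
\end{proof}

Take the correctors of Proposition \ref{p:corr}, and assume that $\delta':=\delta+N\tau$ is small. Let $\tilde S_{kj}:=(s_ks_j)^{-1}\langle iV\psi_k,w_j\rangle_{-\beta}$, and let $x$ be the row vector attached to $\tilde S+iQ$, so that $|x|\lesssim\ell$. Define $\phi_k^0:=\chi_Re_k$ for $k<K$, and
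\[
\phi_K^0:=\chi_Re_K+\psi+\pi,\qquad\psi:=n_K\sum_{j\in J'}x_j\frac{s_K}{s_j}\psi_j,\qquad\pi:=n_K\sum_{j\in J',\,j>K}x_j\frac{s_K}{s_j}\chi_Rw_j .
\]
The term $\pi$ accounts for the invariants outside $L^2(\cM)$, and vanishes if $J'=\{K\}$. We have
\[
\|\psi\|_*\lesssim N\sqrt\Theta,\qquad|\pi|\lesssim\ell R^{-1}\wv^{K+1}\one_{|v|\le2R}.
\]
The Cauchy--Schwarz inequality, \eqref{eq:int} and the bound $\wv^\beta\lesssim(1+R^\beta)(1+\eta\wv^{1+\beta})$ give, for $k\le2$,
\begin{equation}\label{eq:star}
\eta\int|f|\wv^{k+1}\cM\dd v\lesssim s_k\|f\|_*,\quad\eta\|\wv^\beta f\|_{-\beta}\lesssim(\eta+R^{-1})\|f\|_*,\quad\|f\|^2\lesssim(1+R^\beta)\|f\|_*^2 .
\end{equation}
When $J'\ne\{K\}$, we also have
\begin{equation}\label{eq:mom}
\int_{|v|\le2R}\wv^p\cM\dd v\lesssim\ell R^{p-\alpha}\qquad(p\ge2K+2).
\end{equation}

\begin{lemma}\label{l:trial}
For $k,l\in J$,
\begin{gather}
\|\cP^\perp B_\eta\phi_k^0\|_{-\beta}\lesssim\delta'\sqrt{D_k},\qquad\eta\|\wv^\beta\phi_k^0\|_{-\beta}\lesssim\delta'\sqrt\Gamma,\qquad\|\phi_k^0-e_k\|\lesssim\delta',\label{eq:E1}\\
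\eta|(\sG-I)_{kl}|\lesssim\delta'\sqrt{D_k\Gamma},\qquad|\sT_{kl}-\Lambda_{kl}|\lesssim\delta'\sqrt{D_kD_l}.\label{eq:E2}
\end{gather}
\end{lemma}

\begin{proof}
We use throughout that $s_k\lesssim\tau\sqrt\Gamma$ for $k<K$, and that $\ell s_K=\sqrt\Theta$.

By \eqref{eq:amp} and \eqref{eq:int}, $\|B_\eta(\chi_Rw_k)\|_{-\beta}\lesssim s_k$. This treats $\phi_k^0$ for $k<K$, and the constant part of $e_2$. The rest of $\phi_K^0$ contributes $O(\delta\sqrt\Theta)$ by \eqref{eq:corr}. This proves the first bound in \eqref{eq:E1}. In the second bound, $\chi_Re_k$, $\psi$ and $\pi$ contribute, up to constants,
\[
s_{k-1},\qquad N\sqrt\Theta\,(\eta+R^{-1}),\qquad\sqrt\Theta/R .
\]
For the third, $\|(1-\chi_R)e_k\|^2\lesssim R^{2K-\alpha}\lesssim\Theta R^\beta$. Also $\|\psi\|^2\lesssim N^2\Theta(1+R^\beta)$ by \eqref{eq:star}, and $\|\pi\|^2\lesssim\ell\,\Theta R^\beta$ by \eqref{eq:mom}.

In $\eta(\sG-I)_{kl}$, the truncation contributes $O(\eta R^{k+l-\alpha})=O(s_ks_{l-1})$. For $k=K$, the term $\psi$ contributes $O(N\sqrt\Theta\,s_{l-1})$. By \eqref{eq:D}, it remains to check that $|\int\pi e_l\cM|\lesssim\tau\min(1,\Theta/\eta)$. If $\alpha\le2K+1$, then $\Theta\ge\eta$, and we use $\|\pi\|\lesssim\tau$. If $\alpha>2K+1$, the integral is $O(\ell/R)$, and we use the third term of $\tau$.

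Now consider $\sT_{kl}$ with $(k,l)\ne(K,K)$. The term $\chi_Re_k$ gives $0=i\eta A_{kl}$ if $k+l$ is even. If $k+l$ is odd, then $k+l+1\le2K<\alpha$, and it gives $i\eta A_{kl}$ up to $O(\eta R^{k+l+1-\alpha})=O(s_ks_l)$. For $k=K>l$, the term $\psi$ gives $O(N\sqrt\Theta\,s_l)$. The term $\pi$ occurs only for $(k,l)=(1,0)$ with $K=1$, and then it gives $0$ by parity. Finally,
\[
\sT_{KK}=n_K^2s_K^2\,\Sigma(\tilde S+iQ)+O(N\sqrt\Theta\,s_{K-1})=\big(\kappa+O(\delta')\big)\Theta,
\]
where the first error comes from the constant part of $e_2$.
\end{proof}

By \eqref{eq:D} and \eqref{eq:E2}, both $\sG-I$ and $D^{-1/2}(\sG-I)D^{1/2}$ are $O(\delta')$. Hence $\phi=\sG^{-1}\phi^0$ also satisfies \eqref{eq:E1}. The identity $Z-\Lambda=\sG^{-1}\big(\sT-\Lambda-(\sG-I)\Lambda\big)$ and \eqref{eq:D} give
\begin{equation}\label{eq:Z}
|Z_{kl}-\Lambda_{kl}|\lesssim\delta'\sqrt{D_kD_l},\qquad|Z_{kl}|\lesssim\eta\sqrt{D_k/\Gamma}.
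\end{equation}
Together, \eqref{eq:E1} and \eqref{eq:Z} imply $\|\cP^\perp r_k\|_{-\beta}\lesssim\delta'\sqrt{D_k}$. If $J'=\{K\}$, we have obtained quasi-modes of accuracy $O(\delta')$.

\subsection{The invariants of infinite norm}
Let $J'\ne\{K\}$. We still have to cancel $z_{kj}:=\langle r_k,w_j\rangle_{-\beta}$ for $K<j\le2$. For such $j$ we have $\langle iV\phi_l^0,w_j\rangle_{-\beta}=0$, by the choice of $x$ if $l=K$ and by parity if $l<K$. Thus
\[
z_{kj}=-\sum_lZ_{kl}\int\phi_lw_j\cM\dd v .
\]
We claim that $\eta|\int\phi_l^0w_j\cM|\lesssim\delta'\sqrt\Gamma s_j$. By \eqref{eq:star}, the term $\psi$ contributes $O(N\sqrt\Theta\,s_j/R)$, since $s_{j-1}=s_j/R$. By \eqref{eq:mom}, the term $\pi$ contributes $O(\eta\ell^2R^{K+j-\alpha})=O(\ell\sqrt\Theta\,s_j/R)$. By parity, $\chi_Re_l$ contributes only when $(l,j)=(0,2)$. If $K=0$, it gives $O(\eta\ell R^{2-\alpha})=O(\sqrt\Theta\,s_2/R)$. If $K=1$, it gives $O(\eta)$, and
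\[
\eta=\frac{\ell\eta}{R\min(\Theta,\eta)}\sqrt\Gamma s_2\le\tau\sqrt\Gamma s_2 .
\]
This proves the claim. With \eqref{eq:Z}, it yields $|z_{kj}|\lesssim\delta'\sqrt{D_k}\,s_j$.

We cancel these moments with localised versions of the stress and the heat flux, the test functions of the macro--micro method (see for instance \cite{Guo}). Fix $0\le\vartheta\in C_c^\infty((1,2))$, $\vartheta\not\equiv0$, and set, with $u=v/R$,
\[
\Omega_1:=\gamma_1R^a\big(u_1^2-|u|^2/d\big)\vartheta(|u|),\qquad\Omega_2:=\gamma_2R^au_1\big(|u|^2-p_R\big)\vartheta(|u|),
\]
where $p_R\in(1,4)$ is determined by $\int\Omega_2v_1\cM=0$. By symmetry and this choice, $\int\Omega_jw\cM=0$ for all $w\in\cN$, and $\langle iV\Omega_j,w_l\rangle_{-\beta}=0$ for $l\ne j$. By Hypothesis \ref{h:eq}, both integrals
\[
\int\big(u_1^2-|u|^2/d\big)^2\vartheta\,\cM\dd v,\qquad\int u_1^2\big(|u|^2-p_R\big)^2\vartheta\,\cM\dd v
\]
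are $\asymp R^{-\alpha}$. So we can arrange $\langle iV\Omega_j,w_j\rangle_{-\beta}=s_j$ with $|\gamma_j|\lesssim1$. Then $\|\Omega_j\|_W\lesssim1$, and therefore
\[
\|B_\eta\Omega_j\|_{-\beta}\lesssim1,\qquad\eta\|\wv^\beta\Omega_j\|_{-\beta}\lesssim R^{-1},\qquad\|\Omega_j\|\lesssim R^{\beta/2}.
\]
Replace $\phi_k$ by $\phi_k-\sum_{j>K}z_{kj}s_j^{-1}\Omega_j$, and keep $Z$. The new residuals satisfy $\cP r_k=0$. The coefficients $z_{kj}/s_j$ are $O(\delta'\sqrt{D_k})$, so \eqref{eq:E1} still holds. We again have quasi-modes of accuracy $O(\delta')$.

In all critical and fractional blocks the accuracy is thus $O(\delta+N\tau)$. By Lemma \ref{l:tau}, it can be made to tend to $0$ with $\eta$. Under Hypothesis \ref{h:tail}(i) we have $N\le C\delta^{-C}$, and the choice $\delta=\tau^{1/(1+C)}$ gives the algebraic rate. If $\kappa(\eta)$ converges, replacing it by its limit changes $\Lambda_{KK}$ by $o(\Theta)$, so the accuracy still tends to $0$. This proves Proposition \ref{p:modes}.\qed

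\section{Convergence}\label{s:conv}

\subsection{The energy estimate for the fluid system}
The next lemma uses a compensating function in the manner of Shizuta and Kawashima \cite{SK}, adapted to the two rates $\Theta$ and $\Gamma$.

\begin{lemma}\label{l:ode}
If $y'=-\Lambda y+g$, then, uniformly in small $\eta$ and in $T>0$,
\[
\sup_{[0,T]}|y|^2+\int_0^T|D^{1/2}y|^2\dd t\lesssim|y(0)|^2+\int_0^T|D^{-1/2}g|^2\dd t .
\]
\end{lemma}

\begin{proof}
For a scalar block this is the usual energy estimate. Otherwise put $Y_k:=\sqrt{D_k}|y_k|$ and, for a small constant $\epsilon$,
\[
\mathcal Q(y):=|y|^2+\frac\Gamma\eta\sum_{k<K}\epsilon^{K+1-k}\im(y_{k+1}\bar y_k).
\]
Since $\Gamma\le\eta$, we have $\mathcal Q(y)\asymp|y|^2$. Suppose first that $g=0$. Then $(|y|^2)'\le-2\kappa Y_K^2$, and \eqref{eq:D} gives
\[
\frac\Gamma\eta\,\frac{\rm d}{{\rm d}t}\im(y_{k+1}\bar y_k)\le-c_kY_k^2+C|Y|\sum_{l>k}Y_l .
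\]
In $\mathcal Q'$, the negative terms control $Y_K^2+\sum_{k<K}\epsilon^{K+1-k}Y_k^2$. The other terms are bounded by $C\sqrt\epsilon$ times this quantity; for $K=2$ the largest are $\epsilon^2Y_2Y_0$ and $\epsilon^3Y_1Y_0$. Fixing $\epsilon$ small, we get $\mathcal Q'\le-c|Y|^2$.

Since $(\Gamma/\eta)\sqrt{D_k/D_l}\le1$, a source $g$ adds at most $C|Y||D^{-1/2}g|$ to $\mathcal Q'$. Young's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Take quasi-modes of small accuracy $\delta$, and let $y_k:=\int\hat h\phi_k\cM\dd v$. By \eqref{eq:weak} and $\cP r_k=0$,
\[
y_k'=-(Zy)_k-\int(\cP^\perp\hat h)\,r_k\wv^{-\beta}\cM\dd v .
\]
So $y'=-\Lambda y+g$, and \eqref{eq:quasi} gives
\[
|D^{-1/2}g|\lesssim\delta\big(|D^{1/2}y|+\|\cP^\perp\hat h\|_{-\beta}\big).
\]
Apply Lemma \ref{l:ode}, absorb the first term, and bound the second by \eqref{eq:energy}. This yields $\int_0^\infty|D^{1/2}y|^2\lesssim\|\hat h_I\|^2$, and hence $\int_0^\infty|D^{-1/2}g|^2\lesssim\delta^2\|\hat h_I\|^2$. A second application of the lemma, to $y-e^{-t\Lambda}y(0)$, gives
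\[
\sup_{t\ge0}|y(t)-e^{-t\Lambda}y(0)|\lesssim\delta\|\hat h_I\| .
\]
Moreover $|y_k-\int\hat he_k\cM|\le\delta\|\hat h_I\|$ at all times, and $e^{-t\Lambda}$ is a contraction. With Proposition \ref{p:modes}, this proves \eqref{eq:main}, (a) and (b) for small $\eta$. For the other $\eta$ we take $E=2$. We may assume $E$ non-decreasing.

After rescaling, \eqref{eq:main} and dominated convergence give
\[
\sup_{t\ge0}\|U_{h_\ve}-U_\ve\|_{L^2_x}^2\lesssim\int E(\ve|\xi|)^2\|\hat h_I(\xi)\|^2\dd\xi\longrightarrow0 .
\]
For the second part of \eqref{eq:conv}, we claim that for each $\delta>0$ there is $C_\delta$ such that
\[
\|g\|_{-\beta}\le\delta\|g\|+C_\delta\|\cP^\perp g\|_{-\beta}\qquad\text{for all }g\in H\cap L^2(\cM)\text{ with }\Pi g=0 .
\]
If not, there are such $g_n$ with $\|g_n\|_{-\beta}=1$, $\|g_n\|\le1/\delta$ and $\cP^\perp g_n\to0$ in $H$. A subsequence converges in $H$, and weakly in $L^2(\cM)$, to some non-zero $w\in\cN\cap L^2(\cM)$ with $\Pi w=0$. This is impossible.

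Apply the claim to $g=\hat h_\ve-\Pi\hat h_\ve$ and use the rescaled form of \eqref{eq:energy}:
\[
\|h_\ve-\Pi h_\ve\|_{L^2([0,T];L^2_xH)}\le\Big(\delta\sqrt T+C_\delta\sqrt{\gamma(\ve)/(2\lambda)}\Big)\|h_I\|_{L^2_{x,v}(\cM)} .
\]
Letting $\ve\to0$ and then $\delta\to0$ finishes the proof.\qed

\subsection{Derivation of the limit equations}
\begin{proof}[Proof of Corollary \ref{c:limits}]
By \eqref{eq:conv} and dominated convergence, it suffices to study the contraction $\exp(-t\Lambda(\ve|\xi|)/\gamma)$ in each block, for fixed $\xi\ne0$. We have $\Theta_k(\ve|\xi|)/\Theta_k(\ve)\to|\xi|^{\zeta_k}$. The number $\zeta_k-1$ has the sign of $\alpha-2k-1$, and $\Theta_1=o(\Theta_2)$ when $\alpha\le6+\beta$. In cases (2), (3) and (5), and in case (4) with $\alpha\le4$, the generator therefore converges to the one stated.

In case (4) with $\alpha>4$, the energy identity for \eqref{eq:F2} gives
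\[
\int_0^\infty|\hat\theta_\ve|^2\dd t\lesssim\frac{\ve}{\Theta_2(\ve|\xi|)}|\hat U_\ve(0)|^2\longrightarrow0 .
\]
So the coupling to $\theta$ disappears from Duhamel's formula for $(\rho,m)$.

In case (1), the transversal generator converges. The longitudinal one is $i(\ve/\gamma)|\xi|A+\Lambda_1+o(1)$, where $\ve/\gamma\to\infty$ and
\[
\Lambda_1=\operatorname{diag}\big(0,\ \one_{\alpha>6+\beta}\,\kappa_\parallel|\xi|^2,\ \kappa_\theta|\xi|^{\zeta_2}\big).
\]
The symmetric matrix $A$ has the simple eigenvalues $0$ and $\pm(c_0^2+c_1^2)^{1/2}$. By first-order perturbation theory, the eigenprojections of the generator converge to those of $A$. The eigenvalue attached to $\ker A=\operatorname{span}(c_1,0,-c_0)$ tends to $\kappa_\theta|\xi|^{\zeta_2}c_0^2/(c_0^2+c_1^2)$. The other two eigenvalues have bounded real parts and diverging imaginary parts, so their contributions tend to $0$ weakly in time. These contributions tend to $0$ uniformly if the datum lies in $\ker A$, that is, if it satisfies the two constraints.
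\end{proof}

\begin{proof}[Proof of Proposition \ref{p:counter}]
The operator $B$ is bounded and self-adjoint, it satisfies Hypothesis \ref{h:coer} with $\lambda=1$, and $B-\bar\nu$ has finite rank. Fix $b\in[1,3]$, and choose $\ve_n\to0$ such that $\bar\nu=b$ on the sphere of radius $\ve_n^{-1/(1+\beta)}$. For all $\xi\ne0$ and $u\ne0$, we then have $\bar\nu\big((\ve_n|\xi|)^{-1/(1+\beta)}u\big)\to b$.

By \eqref{eq:Slim}, $\kappa_\theta(\ve_n|\xi|)$ tends to the constant in \eqref{eq:kappa}. The preceding proof then shows that $h_{\ve_n}$ converges to the solution described in Corollary \ref{c:limits}(1) with this constant. The constant is proportional to $b^{1-\zeta_2}$, and $\zeta_2>1$. Different values of $b$ thus give different limits.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDGV} M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez, Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities, \emph{Proc. Natl. Acad. Sci. USA} 107 (2010), 16459--16464.
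\bibitem{BKM} \'E. Bouin, L. Kanzler and C. Mouhot, Quantitative fluid approximation in fractional regimes of transport equations with more invariants, arXiv:2405.05943.
\bibitem{BM} \'E. Bouin and C. Mouhot, Quantitative fluid approximation in transport theory: a unified approach, \emph{Probab. Math. Phys.} 3 (2022), 491--542.
\bibitem{CMT} J. A. Ca\~nizo, S. Mischler and N. Tassi, Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach, arXiv:2605.24685.
\bibitem{DP} D. Dechicha and M. Puel, Fractional diffusion for Fokker--Planck equation with heavy tail equilibrium: an \`a la Koch spectral method in any dimension, \emph{Asymptot. Anal.}, doi:10.3233/ASY-231870.
\bibitem{EP} R. S. Ellis and M. A. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, \emph{J. Math. Pures Appl.} 54 (1975), 125--156.
\bibitem{FT} N. Fournier and C. Tardif, Anomalous diffusion for multi-dimensional critical kinetic Fokker--Planck equations, \emph{Ann. Probab.} 48 (2020), 2359--2403.
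\bibitem{GL} P. Gervais and B. Lods, Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap, \emph{Ann. H. Lebesgue} 7 (2024), 969--1098.
\bibitem{Guo} Y. Guo, The Boltzmann equation in the whole space, \emph{Indiana Univ. Math. J.} 53 (2004), 1081--1094.
\bibitem{He} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \emph{Comm. Math. Phys.} 53 (1977), 285--294.
\bibitem{HM} S. Hittmeir and S. Merino-Aceituno, Kinetic derivation of fractional Stokes and Stokes--Fourier systems, \emph{Kinet. Relat. Models} 9 (2016), 105--129.
\bibitem{JKO} M. Jara, T. Komorowski and S. Olla, Limit theorems for additive functionals of a Markov chain, \emph{Ann. Appl. Probab.} 19 (2009), 2270--2300.
\bibitem{KMN} S. Kawashima, A. Matsumura and T. Nishida, On the fluid-dynamical approximation to the Boltzmann equation at the level of the Navier--Stokes equation, \emph{Comm. Math. Phys.} 70 (1979), 97--124.
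\bibitem{Mel} A. Mellet, Fractional diffusion limit for collisional kinetic equations: a moments method, \emph{Indiana Univ. Math. J.} 59 (2010), 1333--1360.
\bibitem{MMM} A. Mellet, S. Mischler and C. Mouhot, Fractional diffusion limit for collisional kinetic equations, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 493--525.
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.
\end{thebibliography}

\end{document}
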